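\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}

\title{Infinite skew left braces without proper subbraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite skew left brace without proper subbraces is known to be trivial of prime order. We study this property without the finiteness assumption. We prove that a group is the additive group of such a skew left brace, with both underlying groups soluble, if and only if it has prime order or it is a vector space of countably infinite dimension over a prime field. In particular, infinite examples exist. Their multiplicative group can be taken to be metabelian in every positive characteristic, which is best possible, and of derived length at most three in characteristic zero. We also extend the finite theorem to several classes of infinite skew left braces.
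\end{abstract}

\section{Introduction and statements of results}

Left braces were introduced by Rump~\cite{Rump}, and skew left braces by Guarnieri and Vendramin~\cite{GV}, as algebraic tools for describing non-degenerate set-theoretic solutions of the Yang-Baxter equation. A \emph{skew left brace} is a set $B$ with two group operations $+$ and $\circ$ such that
\[
a\circ(b+c)=a\circ b-a+a\circ c\qquad\text{for all }a,b,c\in B.
\]
We shorten this name to \emph{brace}. A \emph{subbrace} is a subset which is a subgroup for both operations, and $B$ is \emph{trivial} if the two operations agree. We say that $B$ is \emph{without proper subbraces} if $B\neq0$ and its only subbraces are $0$ and $B$.

A non-trivial group without proper non-trivial subgroups has prime order, and no finiteness assumption is needed to see it. For braces the question is much harder, because one element can generate a complicated subbrace. Ballester-Bolinches, Esteban-Romero, Jim\'enez-Seral and P\'erez-Calabuig \cite[Theorem~A]{BEJP} proved that a \emph{finite} brace without proper subbraces is trivial of prime order. Their theorem has since been strengthened in two directions. After partial results in~\cite{CDDFT,DP}, Truman~\cite{Truman} proved Cauchy's theorem and the existence of Sylow subbraces for all finite braces. Damele~\cite{Damele}, completing work of Tsang~\cite{Tsang}, showed that a finite brace without proper non-zero left ideals is either trivial of prime order or almost trivial on a non-abelian simple group. All these results concern finite braces, and we know of no earlier example of an infinite brace without proper subbraces.

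We show that such braces exist, even among braces whose two groups are soluble. In that class we determine exactly which additive groups occur.

\begin{athm}\label{thm:A}
Let $A$ be a soluble group. The following statements are equivalent.
\begin{enumerate}
\item $A$ is the additive group of a brace without proper subbraces whose multiplicative group is soluble.
\item Either $A$ has prime order, or $A$ is the additive group of a vector space of countably infinite dimension over a prime field.
\end{enumerate}
\end{athm}

The substance of Theorem~\ref{thm:A} lies in two constructions.

\begin{athm}\label{thm:B}
For every prime $p$, there is a brace without proper subbraces whose additive group is an infinite elementary abelian $p$-group and whose multiplicative group is torsion-free and metabelian.
\end{athm}

\begin{athm}\label{thm:C}
There is a brace without proper subbraces whose additive group is an infinite-dimensional vector space over $\Q$ and whose multiplicative group is torsion-free and soluble of derived length at most $3$.
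\end{athm}

The braces of Theorem~\ref{thm:B} have additive exponent $p$, but they have no subbrace of order $p$ and no proper non-zero left ideal. Thus neither \cite[Theorem~A]{BEJP}, nor Cauchy's theorem, nor the classification in~\cite{Damele} extends to braces with abelian additive group and metabelian multiplicative group.

Our last result gives conditions which can replace finiteness in \cite[Theorem~A]{BEJP}. Its first case shows that the derived length in Theorem~\ref{thm:B} is the least possible.

\begin{athm}\label{thm:D}
A brace $B$ without proper subbraces is trivial of prime order in each of the following cases.
\begin{enumerate}
\item $(B,\circ)$ is abelian.
\item $(B,+)$ is soluble, and $(B,\circ)$ is locally finite, or is polycyclic-by-finite, or has a non-trivial finite conjugacy class.
\item $(B,+)$ is a finite-dimensional vector space over a prime field and $(B,\circ)$ is soluble.
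\end{enumerate}
\end{athm}

Both constructions start from a commutative radical ring and twist its adjoint multiplication by automorphisms, as described in Section~\ref{sec:prelim}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:positive}, Theorem~\ref{thm:B} in Section~\ref{sec:p}, and Theorems~\ref{thm:C} and~\ref{thm:A} in Section~\ref{sec:zero}. We do not know whether derived length $2$ can be reached in Theorem~\ref{thm:C}, nor whether $\Q^n$ can occur with an insoluble multiplicative group.

\section{Preliminaries}\label{sec:prelim}

Let $B$ be a brace. The formula $\lambda_a(b)=-a+a\circ b$ defines a homomorphism $\lambda\colon(B,\circ)\to\Aut(B,+)$, see~\cite{GV}. A \emph{left ideal} is a subgroup of $(B,+)$ invariant under every $\lambda_a$. Left ideals are subbraces, and so is $\Ker\lambda$.

\emph{Rings and subrings are not required to have an identity, and juxtaposition of ring elements always denotes the ring product.} A commutative ring $N$ is \emph{radical} if $1+N$ is a group under multiplication, where an identity has been adjoined to $N$.

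The next lemma adapts to radical rings the device by which Dickson~\cite{Dickson} obtained near-fields from fields. For related constructions of braces from near-rings, see~\cite{SV}.

\begin{lemma}\label{lem:twist}
Let a group $\Gamma$ act by ring automorphisms on a commutative radical ring $N$. Let $r\colon1+N\to\Gamma$ be a map such that
\begin{equation}\label{eq:coupling}
r\bigl(u\cdot{}^{r(u)}u'\bigr)=r(u)r(u')\qquad\text{for all }u,u'\in1+N.
\end{equation}
Then the operation
\[
x\circ y=x+(1+x)\cdot{}^{r(1+x)}y
\]
makes $(N,+,\circ)$ a brace, and $(N,\circ)$ is an extension of a subgroup of $1+N$ by a subgroup of $\Gamma$.

For a subbrace $S$, put
\[
H=r(1+S),\qquad U=\{u\in1+S: r(u)=1\},
\]
and let $T$ be the additive subgroup generated by $U-1$. Then:
\begin{enumerate}
\item $H$ is a subgroup of $\Gamma$ and $U$ is a subgroup of $1+N$;
\item if $u,u'\in1+S$ and $r(u)=r(u')$, then $u'u^{-1}\in U$;
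\item $T$ is an $H$-invariant subring of $N$ contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:coupling}, the subset $G=\{(u,r(u)):u\in1+N\}$ of $(1+N)\rtimes\Gamma$ is closed under products. Taking $u'=1$ gives $r(1)=1$, and taking $u'={}^{r(u)^{-1}}(u^{-1})$ shows that $G$ is closed under inverses. The bijection $x\mapsto(1+x,r(1+x))$ carries $\circ$ to the product of $G$. Since $y\mapsto-x+x\circ y$ is additive, we obtain a brace. The projection $G\to\Gamma$ has its kernel in $1+N$.

Let $G_S\leq G$ correspond to $S$. Then $H$ is the projection of $G_S$ and $U=G_S\cap(1+N)$, which gives the first two statements. As $1+N$ is abelian, conjugation by $(u,\gamma)$ acts on it as $\gamma$. Hence $U$ and $T$ are $H$-invariant. Finally $T\subseteq S$, and $T$ is a subring because
\[
(u-1)(u'-1)=(uu'-1)-(u-1)-(u'-1).\qedhere
\]
\end{proof}

\section{Conditions that force prime order}\label{sec:positive}

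\begin{lemma}\label{lem:basic}
Let $B$ be a brace without proper subbraces. Then $B$ is countable, and either $B$ is trivial of prime order or $\Ker\lambda=0$. If $(B,+)$ is soluble, then it is a vector space over a prime field, and it is a simple $(B,\circ)$-module via $\lambda$.
\end{lemma}

\begin{proof}
The brace $B$ is generated by one element, so it is countable. If $\Ker\lambda\neq0$, then $\Ker\lambda=B$. In that case $B$ is trivial and all its subgroups are subbraces, so it has prime order.

Characteristic subgroups of $(B,+)$ are left ideals. If $(B,+)$ is soluble, it is therefore abelian and characteristically simple. Hence it is either elementary abelian or torsion-free and divisible. Its submodules are left ideals, so it is a simple module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $V=(B,+)$ and $G=(B,\circ)$. The group $V\rtimes_\lambda G$ is the product of the subgroups $\{(b,b):b\in B\}$ and $\{(0,b):b\in B\}$, both isomorphic to $G$. If $G$ is abelian, then $V$ is metabelian, because a product of two abelian subgroups is metabelian~\cite{Ito}. So the first case follows from the second.

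In the remaining cases, suppose that $B$ is not trivial of prime order. By Lemma~\ref{lem:basic}, $V$ is a faithful simple $G$-module over a prime field. Moreover, $G$ acts freely on $V$ by the affine maps $x\mapsto g\circ x$.

Assume that $G$ is locally finite. A finite subgroup whose order is invertible in the field fixes the barycentre of an orbit, so it is trivial. Hence the field is $\F_p$ and $G$ is a $p$-group. The augmentation ideal of $\F_pG$ is then nil, so it annihilates every simple module. This contradicts faithfulness. In particular, $G$ is infinite in all cases.

Every simple module over the integral group ring of a polycyclic-by-finite group is finite~\cite{Roseblade}. Hence $G$ is not polycyclic-by-finite.

Assume that some $z\neq0$ has finitely many conjugates in $G$. Let $C$ be a normal subgroup of finite index in $G$ which centralises $z$. By Clifford's theorem, $V$ is a semisimple $C$-module. The $C$-submodule $W=(\lambda_z-1)V$ does not contain $z$, since $z=x-\lambda_z(x)$ would give $z\circ x=x$. For $c\in C$, the equality $c\circ z=z\circ c$ gives
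\[
\lambda_c(z)-z=\lambda_z(c)-c\in W.
\]
Thus $C$ fixes a non-zero vector of $V/W$, and hence of $V$. The fixed vectors of $C$ form a $G$-submodule, so $C\subseteq\Ker\lambda=0$. Then $G$ is finite, a contradiction.

Finally, an irreducible soluble linear group of finite degree is abelian-by-finite, by a theorem of Mal'cev (see \cite[Chapter~3]{Wehrfritz}). So the third case follows from the second.
\end{proof}

\section{Examples in positive characteristic}\label{sec:p}

\emph{In this section $p$ is a prime and $\ell_0\neq p$ is a fixed odd prime.}

Let $E=\F_p(t)$ and $K=\bigcup_{n\geq1}\F_p(t^{1/n})$, where the roots of $t$ are chosen compatibly. The multiplicative group $\Q_{>0}$ acts on $K$ by the automorphisms $\theta_\xi\colon t^\eta\mapsto t^{\xi\eta}$. Let $N$ consist of those $f\in K$ such that
\[
g(t)=g(t^{-1})\qquad\text{and}\qquad g(0)=g(1)=0,
\]
where $g=\theta_n(f)$ and $n$ is any positive integer with $\theta_n(f)\in E$. These conditions do not depend on $n$. Then $N$ is a radical subring of $K$, invariant under every $\theta_\xi$. It contains $t(t-1)^2/(t^2-t+1)^2$, so it is infinite. Its non-zero elements are non-constant, and $1+N$ is torsion-free.

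Let $\Z_{(\ell_0)}$ be the ring of rational numbers with denominator prime to $\ell_0$, and put
\[
\Gamma=1+\ell_0\Z_{(\ell_0)}\leq\Q^\times.
\]
Since $-1\notin\Gamma$, the absolute value embeds $\Gamma$ in $\Q_{>0}$. Hence $\Gamma$ is free abelian. We shall apply Lemma~\ref{lem:twist} to $N$ and $\Gamma$. The action comes from the map $\rho$ of the next lemma.

\begin{lemma}\label{lem:chi}
There are homomorphisms $\chi\colon\Q_{>0}\to\Z_{(\ell_0)}^\times$ and $\rho\colon\Gamma\to\Q_{>0}$ such that:
\begin{enumerate}
\item $\chi(p)=p$ and $\chi(\ell_0)=\ell_0+1$;
\item $|\chi(\ell)|\geq\ell$ and $(\chi(\ell)-1)/(\ell-1)\in\Z_{(\ell_0)}$ for every prime $\ell$;
\item $\chi(\rho(\gamma))=\gamma$ for every $\gamma\in\Gamma$;
\item for every $k\geq1$ there is an integer $\pi_k\equiv1\pmod{\ell_0k!}$ such that $n_k=\rho(\pi_k)$ is an integer divisible by $k!$.
\end{enumerate}
\end{lemma}

\begin{proof}
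Write $\Gamma=\{\gamma_1,\gamma_2,\dots\}$. Choose primes $\ell_1<\ell_1'<\ell_2<\ell_2'<\cdots$, all greater than $p$ and $\ell_0$ and not congruent to $1$ modulo $\ell_0$. Put $\chi(\ell_0)=\ell_0+1$, and put $\chi(\ell)=\ell$ for every other prime outside this list.

We define the remaining values by induction on $k$. Since $\ell_k>k$, the value $\chi(k!)$ is already known at stage $k$. By Dirichlet's theorem, there is a prime $\pi_k\equiv1\pmod{\ell_0k!}$, different from $\pi_1,\dots,\pi_{k-1}$, so large that
\[
\chi(\ell_k):=\pi_k/\chi(k!)\qquad\text{and}\qquad\chi(\ell_k'):=\gamma_k\chi(\ell_k)
\]
have absolute value at least $\ell_k'$. The first two statements now hold. The image of $\chi$ contains $\Gamma$, and $\chi(n_k)=\pi_k$ for $n_k=k!\,\ell_k$.

As $\Gamma$ is free abelian, there is a homomorphism $\rho_0\colon\Gamma\to\Q_{>0}$ with $\chi\rho_0=\mathrm{id}$. The remaining statements hold for
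\[
\rho(\gamma)=\rho_0(\gamma)\prod_{k\geq1}\bigl(n_k/\rho_0(\pi_k)\bigr)^{\ord_{\pi_k}(\gamma)}.\qedhere
\]
\end{proof}

The map $r$ will be obtained by counting zeros and poles with weights. Put $\mu=\Fbar^\times$. For $n$ prime to $p$, let $\mu_n$ be the subgroup of $\mu$ of order $n$. If $\beta\in\mu$ has order $e$, define
\begin{equation}\label{eq:w}
w(\beta)=\frac{\chi(e)}{e}\prod_{\ell\mid e}\frac{1-\chi(\ell)^{-1}}{1-\ell^{-1}}
=\prod_{\ell^j\parallel e}\Bigl(\frac{\chi(\ell)}{\ell}\Bigr)^{j-1}\frac{\chi(\ell)-1}{\ell-1},
\end{equation}
where $\ell$ runs over the prime divisors of $e$. Put also $w(0)=w(\infty)=0$. The sum of $w$ over the elements of order $e$ is $\chi(e)\prod_{\ell\mid e}(1-\chi(\ell)^{-1})$. Therefore
\begin{equation}\label{eq:sum}
\sum_{\beta\in\mu_n}w(\beta)=\chi(n).
\end{equation}
It follows that, for $\alpha\in\mu$ and $n$ prime to $p$,
\begin{equation}\label{eq:distribution}
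\sum_{\beta^n=\alpha}w(\beta)=\chi(n)w(\alpha).
\end{equation}
Indeed, both sides depend only on the order of $\alpha$, and both have sum $\chi(nm)$ over $\alpha\in\mu_m$ for every $m$ prime to $p$. This is a weighted form of the usual distribution relation, for which see~\cite{Kubert}.

Put $\kappa=\ell_0(p^{\ell_0-1}-1)$, and define a homomorphism $\varphi\colon E^\times\to(\Q,+)$ by
\[
\varphi(f)=\kappa\sum_{\beta\in\mu}\ord_\beta(f)\,w(\beta).
\]
We claim that its values lie in $\ell_0\Z_{(\ell_0)}$. It suffices to consider the minimal polynomial $f$ of an element $\beta\in\mu$, say of order $e$ and degree $d$. Then $\varphi(f)=\kappa d\,w(\beta)$. By~\eqref{eq:w} and Lemma~\ref{lem:chi}, we have $\ord_{\ell_0}w(\beta)\geq-\ord_{\ell_0}e$. Since $e$ divides $p^d-1$,
\[
\ord_{\ell_0}e\leq\ord_{\ell_0}(p^{(\ell_0-1)d}-1)=\ord_{\ell_0}(p^{\ell_0-1}-1)+\ord_{\ell_0}d,
\]
and the claim follows.

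We have $\varphi(\theta_nf)=\chi(n)\varphi(f)$ for all positive integers $n$. For $n$ prime to $p$ this is~\eqref{eq:distribution}, and for $n=p$ it holds because $\theta_pf=f^p$. So the rule $\varphi(f)=\chi(n)^{-1}\varphi(\theta_nf)$, for $\theta_nf\in E$, extends $\varphi$ to a homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon K^\times\to\ell_0\Z_{(\ell_0)}\qquad\text{with}\qquad\varphi(\theta_\xi f)=\chi(\xi)\varphi(f)\quad(\xi\in\Q_{>0}).
\end{equation}

The following lemma shows that $\varphi$ detects every non-zero subring of $N$.

\begin{lemma}\label{lem:nonzero}
For every non-constant $a\in K$, there is a polynomial $\Pi\in\F_p[X]$ with $\Pi(0)=1$ and $\varphi(\Pi(a))\neq0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:phi}, we may assume that $a\in E$ and that $a$ is not a $p$-th power in $E$. Then $\Fbar(t)/\Fbar(a)$ is separable. For $b\in\Fbar\cup\{\infty\}$, let $\nu(b)$ be the sum of $w$ over the fibre $a^{-1}(b)$, counted with multiplicities. If $\Pi$ is the minimal polynomial of $b\in\mu$, scaled so that $\Pi(0)=1$, then
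\[
\varphi(\Pi(a))=\kappa\deg(\Pi)\bigl(\nu(b)-\nu(\infty)\bigr).
\]
Suppose that the lemma fails. Then $\nu$ is constant on $\mu$.

Let $C$ be the smooth projective curve whose function field is the Galois closure of $\Fbar(t)/\Fbar(a)$, and let $\mathcal G$ be the Galois group. Write $t=s^k$ in this function field, with $k$ as large as possible. Then $s$ is not a proper power, and $p\nmid k$ by separability. Let $q=p^{j!}$ and $n=q-1$, where $j$ is so large that $k\mid n$ and that $C$, $s$ and the elements of $\mathcal G$ are defined over $\F_q$. We estimate
\[
\Sigma_q=\sum_{c\in C(\F_q)}w(t(c))
\]
in two ways as $j\to\infty$. The implied constants do not depend on $j$.

For all but finitely many $c\in C(\Fbar)$, the values $t(\sigma c)$, $\sigma\in\mathcal G$, run through the fibre of $a$ over $a(c)$ exactly $|\mathcal G|/\deg a$ times. Hence $\sum_\sigma w(t(\sigma c))$ is constant outside a finite set. Since $\mathcal G$ permutes $C(\F_q)$, summation over $c$ gives
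\begin{equation}\label{eq:small}
\Sigma_q=O(q).
\end{equation}

For the second estimate, let $d\mid n$ and $e=n/d$. The cover $y^e=s$ of $C$ is geometrically irreducible, because $s$ is not a proper power. Its smooth model has genus $O(e)$ by the Riemann-Hurwitz formula. By the Hasse-Weil bound \cite[Theorem~5.2.3]{Stichtenoth}, the number of rational points of a smooth projective geometrically irreducible curve of genus $g$ over $\F_q$ differs from $q+1$ by at most $2g\sqrt q$. A point $c\in C(\F_q)$ with $s(c)\neq0,\infty$ has $e$ rational points above it if $s(c)\in\mu_d$, and none otherwise. Therefore, uniformly in $d$,
\begin{equation}\label{eq:weil}
|\{c\in C(\F_q):s(c)\in\mu_d\}|=\frac{qd}{n}+O(\sqrt q).
\end{equation}

Let $\tau(n)$ be the number of divisors of $n$. By Lemma~\ref{lem:chi}, we have $|\chi(e)|/e\leq|\chi(n)|/n$ for $e\mid n$, and each factor $(1-\chi(\ell)^{-1})/(1-\ell^{-1})$ has absolute value at most $3$. So~\eqref{eq:w} gives $|w|\leq\tau(n)^2|\chi(n)|/n$ on $\mu_n$. The function $\beta\mapsto w(\beta^k)$ on $\mu_n$ depends only on the order of $\beta$. By M\"obius inversion, it equals $\sum_{d\mid n}h_d\mathbf 1_{\mu_d}$, where
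\[
|h_d|\leq\tau(n)^3|\chi(n)|/n.
\]
Summing this function over $\mu_n$ and using~\eqref{eq:sum}, we get $\sum_{d\mid n}dh_d=k\chi(n/k)$. Now~\eqref{eq:weil} and the bound $\tau(n)=n^{o(1)}$ yield
\[
\Sigma_q=\frac qn\,k\chi(n/k)+O\Bigl(\frac{\sqrt q\,\tau(n)^4|\chi(n)|}{n}\Bigr)
=\chi(n)\Bigl(\frac{k}{\chi(k)}+o(1)\Bigr).
\]
But $|\chi(n)|/n\geq(1+1/\ell_0)^{\ord_{\ell_0}n}$, and this tends to infinity with $j$. This contradicts~\eqref{eq:small}.
\end{proof}

Next we show that $N$ has very few invariant subrings. The integers $n_k$ are those of Lemma~\ref{lem:chi}.

\begin{lemma}\label{lem:generation}
Let $T$ be a non-zero subring of $N$ such that $1+T$ is a group and $\theta_{n_k}(T)=T$ for all large $k$. Then $T=N$.
\end{lemma}

\begin{proof}
Since $k!\mid n_k$, there is a non-zero element $x=x(t)$ in $T\cap E$. Put $R=\F_p+(T\cap E)$, and let $L$ be the field of fractions of $R$. Then $\F_p(x)\subseteq L\subseteq E$, and both extensions are finite.

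\medskip
\emph{Step 1. Every conjugate $s$ of $t$ over $L$ has the form $\zeta t^{\pm1}$ with $\zeta\in\mu$.}

For large $k$ we have $x(t^{n_k})\in L$, so $x(s^{n_k})=x(t^{n_k})$. Extracting $p$-th roots, we obtain
\begin{equation}\label{eq:conjugate}
x(s^n)=x(t^n)
\end{equation}
for arbitrarily large $n$ prime to $p$.

Let $v$ be a normalised discrete valuation of the function field $\Fbar(s,t)$ with $v(t)>0$. If $f$ is a non-constant element of this field and $\gamma\in\mu$, then $v(f^n-\gamma)$ is bounded above independently of $n$ prime to $p$. Indeed, $f^n-\gamma$ is a product of distinct factors $f-\beta$. At most one of them has positive value, and that value is at most the degree of $f$.

If $v(s)=0$, this remark and the factorisation of $x$ over $\Fbar$ show that $v(x(s^n))$ is bounded. However, $v(x(t^n))\geq n$ because $x(0)=0$. Hence $v(s)\neq0$. Replacing $s$ by $s^{-1}$ does not affect~\eqref{eq:conjugate}, so we may assume that $v(s)>0$. Write $x(t)=ct^jh(t)$ with $c\in\F_p^\times$, $j\geq1$ and $h(0)=1$. By~\eqref{eq:conjugate},
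\[
v\bigl((s/t)^{jn}-1\bigr)=v\bigl(h(t^n)/h(s^n)-1\bigr)\geq n.
\]
The same remark shows that $(s/t)^j$ is constant. So $s/t\in\mu$.

\medskip
\emph{Step 2. There is a positive integer $m'$ with $\theta_{m'}(N\cap E)\subseteq T$.}

By Step~1, there is $m\geq1$ such that $t^m+t^{-m}$ is purely inseparable over $L$. Replacing $m$ by a multiple, we may assume that $t^m+t^{-m}\in L$ and that every zero $\beta\in\mu$ of $x$ satisfies $\beta^m=1$.

As $1+T$ is a group, $R$ contains the local ring $R_0=\F_p[x]_{(x)}$. The ring $R[x^{-1}]$ lies between $\F_p(x)$ and $L$, so it is a field, and it equals $L$. The integral closure $R_1$ of $R_0$ in $L$ is a finitely generated $R_0$-module, by the finiteness of normalisation for algebraic curves. Hence $x^cR_1\subseteq R$ for some integer $c\geq1$. Choose $i$ with $p^i\geq c\deg x$, and put $m'=mp^i$.

Let $y\in N\cap E$. Then $y$ is a rational function of $t+t^{-1}$, so $y(t^m)\in L$. This function vanishes at $0$, at $\infty$ and at all $m$-th roots of unity, and hence at every zero of $x$. Thus $y(t^m)^{p^i}/x^c$ has no pole at a zero of $x$, and so it belongs to $R_1$. Consequently $\theta_{m'}(y)=y(t^m)^{p^i}\in R\cap N\subseteq T$.

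\medskip
Finally, let $y\in N$. For large $k$ we have $\theta_{n_k/m'}(y)\in N\cap E$. By Step~2, $\theta_{n_k}(y)\in T$, and therefore $y\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\gamma\in\Gamma$ act on $N$ as $\theta_{\rho(\gamma)}$, and put $r(u)=1+\varphi(u)\in\Gamma$ for $u\in1+N$. By~\eqref{eq:phi} and Lemma~\ref{lem:chi},
\[
r\bigl(u\cdot{}^{r(u)}u'\bigr)=1+\varphi(u)+r(u)\varphi(u')=r(u)r(u').
\]
Lemma~\ref{lem:twist} gives a brace $(N,+,\circ)$. Its additive group is an infinite elementary abelian $p$-group. Its multiplicative group is torsion-free and metabelian, since $1+N$ and $\Gamma$ are torsion-free abelian. Let $S$ be a non-zero subbrace, and let $H$, $U$ and $T$ be as in Lemma~\ref{lem:twist}.

\medskip
\emph{Step 1. $T\neq0$.}

Otherwise $U=1$, and $x\mapsto\xi_x=\rho(r(1+x))$ is an injective homomorphism from $(S,\circ)$ to $\Q_{>0}$. In particular, $(S,\circ)$ is abelian. Choose $x\in S$ with $\xi_x>1$. Let $v$ be the $t$-adic valuation of $K$. It is positive on $N$, and $v(\lambda_y(z))=\xi_yv(z)$ for $y,z\in S$.

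For $0\neq y\in S$ we have $\xi_y\neq1$, and commutativity gives $\lambda_x(y)-y=\lambda_y(x)-x$. Taking valuations, we get
\[
v(y)=\min\{\xi_y,1\}\,v(x)\leq v(x).
\]
This fails for $y=\lambda_x(x)\in S$.

\medskip
\emph{Step 2. $1+T$ is a group.}

Put $R=\F_p+T$. The elements of $U$ are units of $R$, and $R\cap(1+N)=1+T$. It suffices to show that every $u\in1+T$ is a unit of $R$. If $\varphi(u)=0$, then $u\in U$. Otherwise, apply Lemma~\ref{lem:nonzero} to $a=u(u-1)$. It gives an element $u'\in1+uT\subseteq1+T$ with $\varphi(u')\neq0$. As $\varphi$ takes rational values, there are positive integers $i,j$ with $i\varphi(u)=\pm j\varphi(u')$.

If the sign is negative, then $u^i(u')^j\in U$, so $u$ is a unit of $R$. If it is positive, then $(u')^ju^{-i}\in U$ by Lemma~\ref{lem:twist}. Hence both $(u')^j$ and $(u')^j-1$ lie in $uR$, and again $u$ is a unit.

\medskip
\emph{Step 3. $S=N$.}

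By Steps~1 and~2 and Lemma~\ref{lem:nonzero}, $\varphi(1+T)$ is a non-zero subgroup of $\Q$. So it contains $m\Z$ for some $m\geq1$. Then $H\supseteq1+m\Z$, and $\pi_k\in H$ for all $k\geq m$. Since $T$ is $H$-invariant, $\theta_{n_k}(T)=T$ for these $k$. By Lemma~\ref{lem:generation}, $N=T\subseteq S$.
\end{proof}

\section{Examples in characteristic zero}\label{sec:zero}

The previous construction depends on the Frobenius map. In characteristic zero we use instead a ring defined by a self-similar subdivision rule, in the spirit of the Cuntz relations~\cite{Cuntz}. The letters $N$, $\Gamma$, $R$ and $r$ receive new meanings.

Extend the $t$-adic valuation $v$ of $\overline\Q(t)$ to an algebraic closure $\Omega$, and put
\[
M=\{m\in\Omega:v(m)>0\}.
\]
This is a countable radical $\Q$-algebra without zero divisors. For non-zero $m,m'\in M$, the isomorphism $\overline\Q(m)\to\overline\Q(m')$ with $m\mapsto m'$ multiplies $v$ by the constant $v(m')/v(m)$. It extends to an automorphism of $\Omega$ with the same property, because the extensions of a valuation to a normal field extension are conjugate. Hence we can fix automorphisms $h_j$ of $M$, for $j\in\Z$, such that each $h_j$ multiplies $v$ by a constant and, for all non-zero $m,m'\in M$, some $h_j$ maps $m$ to $m'$.

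Let $R=\bigoplus_{j\in\Z}M$, a direct sum of rings. Write $m_{(j)}$ for the element with entry $m$ in position $j$ and zero elsewhere. We call it an \emph{atom} if $m\neq0$. Define injective endomorphisms $P_1,\dots,P_7$ of $R$ by
\begin{align*}
P_1=P_4&\colon m_{(j)}\mapsto m_{(j+1)},&
P_2=P_5&\colon m_{(j)}\mapsto m_{(j-1)},\\
P_3=P_6&\colon m_{(j)}\mapsto(h_jm)_{(j)},&
P_7&\colon m_{(j)}\mapsto m_{(6j+3)}.
\end{align*}
Let $\varepsilon_1,\dots,\varepsilon_7$ be the standard basis of $\Z^7$. For a word $u=i_1\cdots i_k$ in the letters $1,\dots,7$, put
\[
P_u=P_{i_k}\cdots P_{i_1},\qquad e_u=\sum_{l=1}^k7^{-l}\varepsilon_{i_l}.
\]
By the choice of the $h_j$, any atom can be carried to any other atom by some $P_u$.

\begin{lemma}\label{lem:digits}
Let $u,u',w,w'$ be words of the same length, such that $u$ and $u'$ differ in every place. If $e_u-e_{u'}-e_w+e_{w'}\in\Z^7$, then $w=u$ and $w'=u'$.
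\end{lemma}

\begin{proof}
The given vector is $\sum_{l=1}^k7^{-l}\delta_l$, where $\delta_l$ is the contribution of the $l$-th letters. The coordinates of $\delta_l$ lie between $-2$ and $2$. Multiplying by $7^k$ and reducing modulo $7$, we get $\delta_k=0$. In the same way, $\delta_{k-1}=\dots=\delta_1=0$. Finally, a non-zero difference $\varepsilon_i-\varepsilon_{i'}$ determines $i$ and $i'$.
\end{proof}

Let $D=\{7^\xi:\xi\in\Q\}\leq\mathbb R_{>0}$, and let $F=\Q(D)^7$, a vector space over the countable field $\Q(D)$. Let
\[
\Gamma=F\rtimes D
\]
be the group of the affine maps $(z,d)\colon y\mapsto z+dy$ of $F$. It is torsion-free and metabelian. We identify $z\in F$ with the translation $(z,1)$. Put $\Lambda=\Z[1/7]^7$ and $\Gamma_0=\Lambda\rtimes7^\Z\leq\Gamma$.

For $k\in\Z$, let $R_k$ be a direct sum of copies of the ring $R$, one at each point of $7^{-k}\Z^7$. Map $R_k$ to $R_{k+1}$ by sending the element $a$ at the point $z$ to the sum of the elements $P_ia$ at the points $z+7^{-k-1}\varepsilon_i$, for $1\leq i\leq7$. Distinct pairs $(z,i)$ give distinct points, so this is an injective ring homomorphism. Let $N_0$ be the direct limit of the $R_k$.

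For large $k$, an element $(z,7^s)\in\Gamma_0$ maps $7^{-k}\Z^7$ onto $7^{s-k}\Z^7$. The resulting isomorphisms $R_k\to R_{k-s}$ commute with the maps of the direct system. So $\Gamma_0$ acts on $N_0$. We induce this action to $\Gamma$, and obtain a direct sum of rings
\[
N=\bigoplus_{\gamma\Gamma_0\in\Gamma/\Gamma_0}{}^\gamma N_0.
\]
Then $N$ is a commutative radical $\Q$-algebra of countably infinite dimension, and $\Gamma$ acts on it by automorphisms.

For $(z,d)\in\Gamma$ and $a\in R$, let $[z,d,a]\in N$ be the image under $(z,d)$ of the element $a$ at the point $0$ of $R_0$. Each map $a\mapsto[z,d,a]$ is an injective ring homomorphism. By construction,
\begin{align}
{}^{(z,d)}[z',d',a]&=[z+dz',dd',a],\label{eq:action}\\
[z,d,a]&=\sum_{|u|=k}[z+de_u,7^{-k}d,P_ua]\qquad(k\geq0).\label{eq:subdivide}
\end{align}
Moreover, $[z,d,a][z',d',a']=0$ in each of the following cases:
\begin{itemize}
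\item[(O1)] $d/d'\notin7^\Z$ or $z-z'\notin d\Lambda$, so that the two cosets of $\Gamma_0$ differ;
\item[(O2)] $d=d'$ and $0\neq z-z'\in d\Z^7$.
\end{itemize}
Every element of $N$ is a finite sum of terms $[z,d,\alpha]$, with $\alpha$ an atom, whose pairwise products are zero.

We now construct $r$. Call a homomorphism $f$ from $1+R$ to a rational vector space \emph{$c$-balanced} if
\[
\sum_{i=1}^7f(1+P_ia)=c\,f(1+a)\qquad\text{for all }a\in R.
\]
Suppose that $f_1\colon1+R\to F$ is $7$-balanced and that $f_2\colon1+R\to\Q$ is $1$-balanced. The rules
\[
\varphi_1(1+[z,d,a])=d\,f_1(1+a),\qquad\varphi_2(1+[z,d,a])=f_2(1+a)
\]
define homomorphisms on each group $1+{}^\gamma R_k$, and they are compatible with~\eqref{eq:subdivide}. So they define homomorphisms $\varphi_1\colon1+N\to F$ and $\varphi_2\colon1+N\to\Q$. By~\eqref{eq:action}, the action of $(z,d)$ multiplies $\varphi_1$ by $d$ and leaves $\varphi_2$ unchanged. Therefore
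\[
r(1+x)=\bigl(\varphi_1(1+x),\,7^{\varphi_2(1+x)}\bigr)\in\Gamma
\]
satisfies~\eqref{eq:coupling}.

\begin{lemma}\label{lem:generic}
The maps $f_1$ and $f_2$ can be chosen so that:
\begin{enumerate}
\item for all $0\neq x\in N$ and $y\in F$, there is an integer $b\neq0$ with $r(1+bx)=(y,1)$;
\item for all $x=[z,d,\alpha]$ with $\alpha$ an atom in position $0$, and all $\gamma\in\Gamma$, there is an integer $b$ with $r(1+bx)=\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R'\subseteq R$ be the sum of the copies of $M$ in the positions $j\not\equiv3\pmod6$. A homomorphism $f$ is $c$-balanced if and only if, for all $m$ and $j$,
\begin{align*}
f(1+m_{(6j+3)})={}&c\,f(1+m_{(j)})-2f(1+m_{(j+1)})\\
&-2f(1+m_{(j-1)})-2f(1+(h_jm)_{(j)}).
\end{align*}
Since $|6j+3|>|j|+1$, this recursion extends every homomorphism on $1+R'$ uniquely to a $c$-balanced homomorphism on $1+R$. The coefficients on the right add up to $1$ when $c=7$, and $h_j(bm)=bh_j(m)$ for $b\in\Z$.

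Let $x\neq0$, and write $x=\sum_l[z_l,d_l,\alpha_l]$, where the $\alpha_l$ are atoms and the pairwise products of the terms are zero. Then $1+bx=\prod_l(1+[z_l,d_l,b\alpha_l])$. By the recursion, there are a finite set $X$ of atoms of $R'$ and coefficients $c_\alpha\in\Q(D)$ and $c'_\alpha\in\Z$, independent of $b$, $f_1$ and $f_2$, such that
\begin{equation}\label{eq:linear}
\varphi_1(1+bx)=\sum_{\alpha\in X}c_\alpha f_1(1+b\alpha),\qquad
\varphi_2(1+bx)=\sum_{\alpha\in X}c'_\alpha f_2(1+b\alpha).
\end{equation}
Here $\sum_\alpha c_\alpha=\sum_ld_l>0$, so some $c_\alpha$ is non-zero. For $x$ as in the second statement, we have $X=\{\alpha\}$, $c_\alpha=d$ and $c'_\alpha=1$.

Let $Y$ be a finitely generated subgroup of $1+R'$. We claim that, for some integer $b\neq0$, the elements $1+b\alpha$ with $\alpha\in X$ are multiplicatively independent modulo $Y$. The entries of the atoms in $X$ and of the generators of $Y$ can be regarded as rational functions on one smooth projective curve over $\overline\Q$. Let $\Delta$ be a finite set of points containing the zeros and poles of all non-zero entries, and the points at which two distinct entries of atoms in $X$ take the same value. Choose $b$ so that no entry of an atom in $X$ takes the value $-1/b$ on $\Delta$.

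If $\alpha=m_{(j)}\in X$, then $m$ is non-constant, so $1+bm$ has a zero. This zero lies outside $\Delta$. The $j$-th entries of the other $1+b\alpha'$ and of the elements of $Y$ have neither a zero nor a pole there. Taking orders at this point shows that $1+b\alpha$ has exponent zero in every relation modulo $Y$. This proves the claim.

The two statements of the lemma form a countable list of requirements. We meet them one at a time, defining $f_1$ and $f_2$ on an increasing chain of finitely generated subgroups of $1+R'$. Suppose that they have been defined on $Y$. Take the set $X$ of the next requirement, and take $b$ as in the claim. We may prescribe the values $f_i(1+b\alpha)$, $\alpha\in X$, freely. For a requirement of the first kind, put all $f_2(1+b\alpha)$ equal to $0$, and use a non-zero $c_\alpha$ in~\eqref{eq:linear} to obtain $\varphi_1(1+bx)=y$. For one of the second kind, \eqref{eq:linear} lets us prescribe both $\varphi_1(1+bx)$ and $\varphi_2(1+bx)$.

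Since $F$ and $\Q$ are divisible, $f_1$ and $f_2$ extend from the union of the chain to $1+R'$. Their balanced extensions to $1+R$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $r$ as in Lemma~\ref{lem:generic}, and let $(N,+,\circ)$ be the brace given by Lemma~\ref{lem:twist}. The group $1+M$ is torsion-free, because $M\cap\overline\Q=0$, and hence so is $1+N$. Thus $(N,\circ)$ is torsion-free and soluble of derived length at most $3$.

Let $S$ be a non-zero subbrace, and let $H$ and $T$ be as in Lemma~\ref{lem:twist}. As $S$ is closed under integer multiples, the first statement of Lemma~\ref{lem:generic} shows that $F\subseteq H$. Its case $y=0$ shows that $T\neq0$. So $T$ is a non-zero subring invariant under all translations.

\medskip
\emph{Step 1. $T$ contains an element $[z,d,\alpha]$ with $\alpha$ an atom.}

Take $0\neq x\in T$. We shall multiply $x$ by a translate which overlaps it in a single atom. Write $x=x_1+x_2$, where $x_1\neq0$ collects the terms whose second coordinate lies in one coset of $7^\Z$, and $x_2$ collects the others.

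By~\eqref{eq:subdivide}, we may assume that all terms of $x_1$ have the same second coordinate $d_0$. Let $L_0\leq F$ be generated by their first coordinates. The group $L_0\cap d_0\Lambda$ is finitely generated, so it lies in $d\Z^7$ for some $d=7^{-s}d_0$ with $s\geq0$. Put $L=L_0+d\Z^7$. Using~\eqref{eq:subdivide} again and collecting terms, we obtain
\[
x_1=\sum_{z\in Z}[z,d,a_z],\qquad L\cap d\Lambda=d\Z^7,
\]
where $Z$ is a finite non-empty subset of $L$ and every $a_z$ is non-zero.

Fix a total order on the torsion-free abelian group $L$ which is compatible with addition. Let $z_+$ and $z_-$ be the greatest and least elements of $Z$. Let $j_+$ be the greatest position of a non-zero entry of $a_{z_+}$, and let $j_-$ be the least position of a non-zero entry of $a_{z_-}$. For $k>|j_+-j_-|$, let $u$ be the word of length $k$ consisting of $|j_+-j_-|$ letters $1$ or $2$ followed by letters $3$, chosen so that $P_u$ moves position $j_+$ to position $j_-$. Let $u'$ consist of $k$ letters $6$. Then
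\[
\alpha=P_u(a_{z_+})P_{u'}(a_{z_-})
\]
is an atom in position $j_-$. Put $y_k=z_+-z_-+d(e_u-e_{u'})\in F$.

Expand $x_1$ and ${}^{y_k}x_1$ by~\eqref{eq:subdivide}, using words of length $k$. The resulting first coordinates are $z+de_w$ and $z'+y_k+de_{w'}$, with $z,z'\in Z$. They lie in $L+7^{-k}d\Z^7$, whose intersection with $d\Lambda$ is $7^{-k}d\Z^7$. By (O1) and (O2), two terms have zero product unless their first coordinates are equal, that is, unless
\[
(z-z')-(z_+-z_-)=d(e_u-e_{u'}-e_w+e_{w'}).
\]
In that case both sides lie in $L\cap d\Lambda=d\Z^7$. Lemma~\ref{lem:digits} gives $w=u$ and $w'=u'$, and then $z=z_+$ and $z'=z_-$. Hence
\[
x_1\cdot{}^{y_k}x_1=[z_++de_u,7^{-k}d,\alpha].
\]

By (O1), we have $x_1\cdot{}^{y_k}x_2=x_2\cdot{}^{y_k}x_1=0$. Also by (O1), $x_2\cdot{}^{y_k}x_2=0$ unless $y_k$ lies in one of finitely many cosets of subgroups $d'\Lambda$ with $d'/d\notin7^\Z$. For such $d'$ the number $d'/d$ is irrational, so $d'\Lambda\cap d\Lambda=0$. The $y_k$ are distinct and congruent modulo $d\Lambda$, so each of these cosets contains at most one of them. Therefore, for large $k$, the element $x\cdot{}^{y_k}x\in T$ has the required form.

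\medskip
\emph{Step 2. $H=\Gamma$.}

Suppose that $[z,d,\alpha]\in T$ with $\alpha$ an atom, and let $i\in\{1,2,3\}$. Multiply this element by its translate by $d(\varepsilon_i-\varepsilon_{i+3})/7$. By~\eqref{eq:subdivide}, (O2) and Lemma~\ref{lem:digits}, we obtain
\begin{equation}\label{eq:square}
[z+d\varepsilon_i/7,\ d/7,\ (P_i\alpha)^2]\in T.
\end{equation}
Using $i=1$ or $i=2$ repeatedly, we may assume that the atom of Step~1 is in position $0$. Since $T\subseteq S$, the second statement of Lemma~\ref{lem:generic} gives $H=\Gamma$.

\medskip
\emph{Step 3. $S=N$.}

The ring $T$ is now $\Gamma$-invariant. So the subring $T_0=\{a\in R:[z,d,a]\in T\}$ of $R$ does not depend on $(z,d)$. It contains an atom $\alpha_0$. By~\eqref{eq:square}, with every atom $\alpha$ it contains the atoms $(P_i\alpha)^2$ for $i=1,2,3$.

Choose $j_0$ with $h_{j_0}(t^4)=t$. In position $j_0$, the operation $\alpha\mapsto(P_3\alpha)^2$ halves the valuation of the entry. Hence $T_0$ contains atoms of arbitrarily small valuation in position $j_0$. Moving an atom from there to position $j$ multiplies its valuation by $2^{|j-j_0|}$. So $T_0$ contains atoms of arbitrarily small valuation in every position.

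Let $m_{(j)}$ be any atom. Choose an atom $\beta=m'_{(j)}\in T_0$ with $v(m')<v(m)$. Then $(m/m')_{(j)}$ is an atom, so it equals $P_u\alpha_0$ for some word $u$, say of length $k$. By~\eqref{eq:subdivide} and (O2),
\[
[0,1,\alpha_0]\,[e_u,7^{-k},\beta]=[e_u,7^{-k},P_u(\alpha_0)\beta]=[e_u,7^{-k},m_{(j)}].
\]
Thus $m_{(j)}\in T_0$. Hence $T_0=R$, and $N=T\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume the first statement. By Lemma~\ref{lem:basic}, $A$ is a countable vector space over a prime field. If its dimension is finite, then it has prime order by Theorem~\ref{thm:D}. Conversely, groups of prime order carry trivial braces without proper subbraces. The braces of Theorems~\ref{thm:B} and~\ref{thm:C} are countable, so they realise all the other groups in the second statement.
\end{proof}

Two questions remain open. By Lemma~\ref{lem:basic}, the groups in the second one are the only soluble groups which could be added to the list of Theorem~\ref{thm:A} if the multiplicative group were allowed to be insoluble.

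\begin{question}
Is there a brace without proper subbraces whose additive group is torsion-free abelian and whose multiplicative group is metabelian?
\end{question}

\begin{question}
Is $\Q^n$ the additive group of a brace without proper subbraces for some positive integer $n$?
\end{question}

\end{document}
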